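\documentclass[english]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Hexagonal tours, almost convexity and Po\'enaru's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F16, 20F69}
\keywords{almost convex group, Po\'enaru's condition, polycyclic group, word metric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\begin{abstract}
Two nearby points on the sphere of radius $r$ in a Cayley graph can always be joined inside the ball of radius $r$ by a path of length at most $2r$. Cannon's almost convexity asks for a path of bounded length, and Po\'enaru's condition asks for a path of length $o(r)$. We show that the second condition is strictly weaker than the first, even if one is allowed to change the generating set. Our example is a polycyclic group of the form $\Z^{12}\rtimes(\Z^2\rtimes\Z/6)$. For one generating set, paths of length $O(\log r)$ always suffice. For every generating set, paths of length at least a constant times $\log r$ are needed for infinitely many $r$.
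\end{abstract}

\maketitle

\section{Introduction}

This paper is about how far the balls of a Cayley graph can be from being convex. Let $G$ be an infinite group with a finite symmetric generating set $S$. We write $|g|$ for the word length, $d$ for the path metric of the Cayley graph, and $B(r)$ for the closed ball of radius $r$ about the identity. Let $\varphi_S(r)$ be the smallest number such that any two elements $x,y$ with
\[ |x|=|y|=r \quad\text{and}\quad d(x,y)\le 2 \]
are joined by a path inside $B(r)$ of length at most $\varphi_S(r)$. Going through the identity shows that $\varphi_S(r)\le 2r$.

The pair $(G,S)$ is \emph{almost convex} (AC) in the sense of Cannon \cite{Can} if $\varphi_S$ is bounded. It satisfies \emph{Po\'enaru's condition} P(2) if $\varphi_S(r)=o(r)$. The latter comes from Po\'enaru's work on simple connectivity at infinity for universal covers of closed $3$-manifolds \cite{Poe}. Two still weaker conditions, M$'$AC and MAC, ask that $\varphi_S(r)\le 2r-2$, respectively $\varphi_S(r)\le 2r-1$, for all large $r$. Kapovich \cite{Kap} showed that even MAC forces $G$ to be finitely presented. Clearly
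\[ \mathrm{AC}\ \Longrightarrow\ \mathrm{P(2)}\ \Longrightarrow\ \mathrm{M'AC}\ \Longrightarrow\ \mathrm{MAC}. \]
Elder and Hermiller \cite{EH} took up the question of which of these implications can be reversed, and they used $BS(1,2)$ to show that the middle one cannot. As far as we know, it has remained open whether Po\'enaru's condition is any more general than Cannon's. We show that it is.

\begin{thm}\label{thm:main}
There is a polycyclic group $G$ with the following properties.
\begin{enumerate}
\item There are a finite generating set $A$ and a constant $C$ such that, for $r\ge2$, any two elements $x,y\in B(r)$ are joined inside $B(r)$ by a path of length at most $C(d(x,y)+\log r)$.
\item For every finite generating set $S$ we have $\limsup_{r\to\infty}\varphi_S(r)/\log r>0$.
\end{enumerate}
\end{thm}

In particular:
\begin{itemize}
\item $G$ satisfies Po\'enaru's condition for some generating set, and is almost convex for none.
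\item The function $\varphi_A$ is $O(\log r)$ and is not $o(\log r)$.
\item A torsion-free subgroup of $G$ has a Cayley graph which satisfies P(2) and is not almost convex, see Corollary~\ref{cor:torsionfree}.
\end{itemize}

Many Cayley graphs are known not to be almost convex. Cannon, Floyd, Grayson and Thurston \cite{CFGT} proved this for all generating sets of cocompact lattices in Sol. Miller and Shapiro \cite{MS} and Warshall \cite{War} extended their argument to other solvable groups. Thiel \cite{Thi} showed that almost convexity depends on the generating set. Belk and Bux \cite{BB} and Elvey Price \cite{EP} found Cayley graphs of Thompson's group $F$ and of $F_2\times F_2$ which are not even MAC. Our lower bound follows the scheme of \cite{CFGT}, in which one element is reached along two routes that arrive from opposite directions. The new point is to make the resulting obstruction unbounded and yet invisible at the linear scale.

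Word length in our group is governed by a travelling salesman problem, where a path in the plane has to visit three half-planes. Descriptions of this kind are familiar for wreath products \cite{Par} and for Diestel--Leader groups \cite{ST}. We measure paths in a hexagonal norm for which the shortest closed tours come in a large family, and this leaves enough room to move around inside balls. A Jordan block then favours one tour in the family by a logarithmic amount.

In Section~\ref{sec:tours} we solve the planar problem. The group is defined in Section~\ref{sec:group}. Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and part (2) in Section~\ref{sec:lower}. In Section~\ref{sec:further} we treat the torsion-free subgroup and state two questions which we have not been able to answer.

\section{Tours in the hexagonal plane}\label{sec:tours}

Let $\omega=e^{2\pi\sqrt{-1}/3}$ and $\Lambda=\Z[\omega]\subset\C$. Indices run over $\Z/3$, and when $i,j,k$ appear together they stand for the three indices in some order. For $z\in\C$ put
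\[ h_j(z)=\tfrac23\operatorname{Re}(\omega^{-j}z),\qquad N(z)=\max_{i\ne j}\,(h_i(z)-h_j(z)). \]
Then $h_0+h_1+h_2=0$ and $h_j(\omega z)=h_{j-1}(z)$. We have $h_j(\omega^j)=\frac23$, and $h_i(\omega^j)=-\frac13$ for $i\neq j$. The function $N$ is a norm whose unit ball is the hexagon with vertices $\pm\omega^j$. Hence $|z|\le N(z)$ and $|h_j(z)|\le\frac23N(z)$. Lengths of paths in $\C$ are always measured with $N$. We will repeatedly use the identity
\begin{equation}\label{eq:bounce}
h_i-h_j=3h_i+(h_k-h_i).
\end{equation}

\begin{defn}
Let $a=(a_0,a_1,a_2)\in[0,\infty)^3$ and $J\subseteq\Z/3$. We denote by $\Phi_J(a,z)$ the least length of a path from $0$ to $z$ which meets the half-plane $\{h_j\ge a_j\}$ for every $j\in J$. We abbreviate $\Phi=\Phi_{\Z/3}$ and put
\[ \ell_j(z)=a_j-h_j(z),\qquad P_J=\{z\in\C: \ell_j(z)\ge0\text{ for all }j\in J\}. \]
\end{defn}

The least length is attained by a polygonal path with at most four segments. The function $\Phi_J$ is $1$-Lipschitz in $z$, non-decreasing in $a$, and at least $N(z)$. Increasing one $a_j$ by $t$ increases it by at most $3t$, because we can insert a detour in the direction $\omega^j$. If $a_i=0$ for all $i\notin J$, then $\Phi=\Phi_J$.

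Fix $a$ for the rest of this section, drop it from the notation, and let $L=a_0+a_1+a_2$. To each ordered tuple of distinct indices we attach a convex function on $\C$:
\begin{align*}
\Psi_{\emptyset}&=N,\\
\Psi_{i}&=\max\{3a_i+h_j-h_i,\ \ 3a_i+h_k-h_i,\ \ |h_j-h_k|\},\\
\Psi_{ij}&=\max\{3a_i+3a_j+h_k-h_j,\ \ 3a_i+h_k-h_i,\ \ 3a_j+h_i-h_j\},\\
\Psi_{ijk}&=\max\{3L+h_i-h_k,\ \ 3L-3a_j+h_j-h_k\}.
\end{align*}

\begin{prop}\label{prop:formula}
On $P_J$ we have $\Phi_J=\min_\sigma\Psi_\sigma$, where $\sigma$ runs over the orderings of $J$.
\end{prop}

\begin{proof}
We begin with the lower bound. Let $\gamma$ be a path starting at $0$, parametrized by length. Say that a function $f$ \emph{holds} at time $t$ if $t\ge f(\gamma(t))$. Every $h_i-h_j$ holds at time $0$. If $c+h_i-h_j$ holds at some time, then it holds at all later times. If it holds at a time when $h_i(\gamma(t))\ge a_i$, then by \eqref{eq:bounce} so does $c+3a_i+h_k-h_i$. For a path which visits the half-planes in the order $i,j,k$ we get the chains
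\begin{gather*}
h_i-h_k\ \xrightarrow{\,i\,}\ 3a_i+h_j-h_i\ \xrightarrow{\,j\,}\ 3a_i+3a_j+h_k-h_j\ \xrightarrow{\,k\,}\ 3L+h_i-h_k,\\
h_i-h_j\ \xrightarrow{\,i\,}\ 3a_i+h_k-h_i\ \xrightarrow{\,k\,}\ 3L-3a_j+h_j-h_k,\\
h_j-h_k\ \xrightarrow{\,j\,}\ 3a_j+h_i-h_j .
\end{gather*}
So $\Psi_i$ holds from the first visit on, $\Psi_{ij}$ from the second, and $\Psi_{ijk}$ from the third.

For the upper bound we use the classical reflection method. The reflection $R_j(w)=w+3\ell_j(w)\omega^j$ in the line $\{h_j=a_j\}$ is an isometry for $N$. It replaces $\ell_j$ by $-\ell_j$, and $\ell_i$ by $\ell_i+\ell_j$ for $i\ne j$. Let the fold $f_j$ be equal to $R_j$ on $\{h_j\ge a_j\}$ and to the identity elsewhere. It fixes $0$, preserves lengths of paths, and does not decrease $h_i$ for $i\ne j$. Therefore, if a path from $0$ meets one of the three half-planes, then so does its image under any fold.

Let $z\in P_J$. Put $y=R_iz$, $y=R_iR_jz$ or $y=R_iR_jR_kz$ according to whether $\sigma$ is $i$, $ij$ or $ijk$. With $\ell_i,\ell_j,\ell_k$ evaluated at $z$, the triple $(h_i(y),h_j(y),h_k(y))$ is respectively
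\begin{gather*}
(a_i+\ell_i,\ h_j(z)-\ell_i,\ h_k(z)-\ell_i),\qquad
(a_i+\ell_i+\ell_j,\ a_j-\ell_i,\ -a_i-a_j-\ell_j),\\
(a_i+L+\ell_k,\ a_j-L+\ell_j,\ a_k-2L+\ell_i).
\end{gather*}
In all three cases $h_i(y)\ge a_i\ge0$. In the second case $h_k(y)\le0$, and in the third case $h_i(y)$ is the largest entry. Taking differences gives $N(y)=\Psi_\sigma(z)$.

Now apply the folds to the segment $[0,y]$ in the order given by $\sigma$. By the formulas above, applied to the tails of $\sigma$, the path ends in the corresponding half-plane just before each fold. So it meets that half-plane, and the fold removes one reflection from its endpoint. The final path ends at $z$, has length $N(y)$, and meets all the required half-planes.
\end{proof}

\begin{rem}
Proposition~\ref{prop:formula} gives $\Phi(0)=3L$, wherever the origin lies in the triangle $P_{\Z/3}$. This degeneracy of the triangular billiard in a hexagonal norm is known from the study of equality cases in Viterbo's conjecture, see \cite{Bal,ORT}.
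\end{rem}

The next two lemmas describe how one can move inside a sublevel set of $\Phi_J$.

\begin{lem}\label{lem:raise}
Let $j\in J$ and $z\in P_J$. There is $w\in\C$ with $N(w)=1$ and $h_j(w)\ge\frac13$ such that $\Phi_J(z+tw)\le\Phi_J(z)$ whenever $t\ge0$ and $z+tw\in P_J$.
\end{lem}

\begin{proof}
Choose $\sigma$ with $\Psi_\sigma(z)=\Phi_J(z)$. If $J=\{j\}$ take $w=\omega^j$. If $J=\{i,j\}$ take $w=-\omega^k$. If $J=\Z/3$ take $w=-\omega^i$, where $i\neq j$ is one of the first two entries of $\sigma$. In each case every term of $\Psi_\sigma$ is non-increasing in the direction $w$.
\end{proof}

\begin{lem}\label{lem:planar}
Let $D>0$ and $N(z-z')\le D$. Suppose that $\ell_j(z)\ge10D$ for all $j\in J$, and that $\Phi_J\le M$ at $z$ and at $z'$. Then $z$ and $z'$ are joined by a polygonal path with at most $10$ segments and of length at most $4D$, on which $\Phi_J\le M$.
\end{lem}

\begin{proof}
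All points used below are within distance $3D$ of $z$. So they satisfy $\ell_j\ge8D$ for $j\in J$, and Proposition~\ref{prop:formula} applies to them. Choose orderings with $\Psi_\sigma(z)\le M$ and $\Psi_{\sigma'}(z')\le M$. If $\sigma=\sigma'$, the segment $[z,z']$ works by convexity. This covers $|J|\le1$.

For $N(w)=1$, the \emph{$w$-detour} is the polygonal path through $z$, $z+Dw$, $z'+Dw$, $z'$. Each difference $h_i-h_j$ varies by at most $D$ along its middle segment.

Suppose that $\sigma=ij$ and $\sigma'=ji$. We take the $(-\omega^k)$-detour. Both $\Psi_{ij}$ and $\Psi_{ji}$ are non-increasing in the direction $-\omega^k$, which takes care of the outer segments. Their four terms involving $h_k$ decrease at unit rate, so these four terms are at most $M$ on the middle segment. The two remaining terms have constant sum $3(a_i+a_j)$. Adding the first term of $\Psi_{ij}(z)$ to that of $\Psi_{ji}(z')$ gives
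\[ 2M\ge6(a_i+a_j)+3h_k(z)-D=3(a_i+a_j)+3(\ell_i(z)+\ell_j(z))-D\ge3(a_i+a_j). \]
Thus at every point one of the two remaining terms is at most $M$, and $\Phi_J\le M$ on the middle segment.

Now let $J=\Z/3$ and $\rho=3L-M$. The inequality $\Psi_{ijk}\le M$ says that
\begin{equation}\label{eq:cone}
h_k-h_i\ge\rho\quad\text{and}\quad h_k-h_j+3a_j\ge\rho,
\end{equation}
and the second condition can be rewritten as $h_j-h_i+3\ell_j\ge\rho$.

Suppose first that $\rho\le D$. Ordering the indices so that $h_i\le h_j\le h_k$, we see that within distance $3D$ of $z$ the set $\{\Phi\le M\}$ coincides with $\{N\ge\rho\}$. We follow $[z,z']$, replacing any part inside the hexagon $\{N<\rho\}$ by a boundary arc of length at most $3\rho$.

Suppose finally that $\rho>D$, and write $\sigma=ijk$. There are five other orderings.
\begin{itemize}
\item If $\sigma'=jik$, take the $\omega^k$-detour. Both $\Psi_\sigma$ and $\Psi_{\sigma'}$ decrease at unit rate in the direction $\omega^k$, so $\Psi_\sigma\le M$ on the middle segment.
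\item If $\sigma'=ikj$, take the $(-\omega^i)$-detour. Both functions are non-increasing in the direction $-\omega^i$. On the middle segment $h_k-h_i\ge\rho$ and $h_j-h_i\ge\rho$, so \eqref{eq:cone} holds there.
\item If $\sigma'=jki$, then $(h_i-h_j)(z)\ge\rho-D>0$. Hence $(h_k-h_j)(z)\ge(h_k-h_i)(z)\ge\rho$, and so $\Psi_{jik}(z)\le M$. Replacing $\sigma$ by $jik$ brings us to the previous case.
\item The case $\sigma'=kij$ is the previous one with $z$ and $z'$ exchanged.
\item The case $\sigma'=kji$ does not occur, since it gives $2\rho\le(h_k-h_i)(z-z')\le D$.\qedhere
\end{itemize}
\end{proof}

\section{A polycyclic group with Jordan blocks}\label{sec:group}

Let $\theta=\sqrt[3]2$ and $\OO=\Z[\theta,\omega]\subset\C$. Let $\psi$ be the automorphism of $\OO$ which fixes $\omega$ and sends $\theta$ to $\omega\theta$. The three embeddings $\iota_j=\psi^{-j}:\OO\to\C$ fix $\Lambda$ pointwise and represent the three complex places of $\mathbb{Q}(\theta,\omega)$. Together they embed $\OO$ as a cocompact lattice in $\C^3$.

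The number $\eta=1+\theta+\theta^2=(\theta-1)^{-1}$ satisfies $\eta\,\psi(\eta)\,\psi^2(\eta)=1$. So there is a homomorphism $u:\Lambda\to\OO^\times$ with $u(\omega^j)=\psi^j(\eta)$, and it satisfies $\psi(u(\lambda))=u(\omega\lambda)$. The numbers $\psi(\eta)$ and $\psi^2(\eta)$ are complex conjugates, so they have modulus $\eta^{-1/2}$. Therefore
\[ |\iota_j(u(\lambda))|=\kappa^{h_j(\lambda)},\qquad\text{where }\kappa=\eta^{3/2}>2. \]
From now on logarithms are to the base $\kappa$.

Let $K=\OO^2\cong\Z^{12}$. We define automorphisms of $K$ by
\begin{gather*}
U_\lambda(y_1,y_2)=u(\lambda)\,(y_1+\lambda y_2,\ y_2)\qquad(\lambda\in\Lambda),\\
\tau(y_1,y_2)=(\omega\psi(y_1),\ \psi(y_2)),\qquad \nu(y_1,y_2)=(-y_1,-y_2).
\end{gather*}
They satisfy $U_\lambda U_\mu=U_{\lambda+\mu}$, $\tau U_\lambda\tau^{-1}=U_{\omega\lambda}$ and $\tau^3=\nu^2=1$, and $\nu$ commutes with the others. They generate a group $\Gamma\cong\Lambda\rtimes\Z/6$.

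\begin{defn}
We put $G=K\rtimes\Gamma$, with product $(\xi,\gamma)(\xi',\gamma')=(\xi+\gamma\xi',\gamma\gamma')$. We denote by $G_0=K\rtimes\Lambda$ the subgroup of elements $(\xi,U_\lambda)$, which we also write as $(\xi,\lambda)$.
\end{defn}

The group $G$ is polycyclic, and $G_0$ is torsion-free of index $6$. We let $g=(\xi,U_\lambda\tau^m\nu^e)$ act on $\C$ by $w\mapsto\lambda+\omega^mw$. This is an action by isometries of $N$. The \emph{position} of $g$ is $\pos(g)=\lambda$.

The embeddings $\iota_j$ make $K$ a cocompact lattice in $E=E_0\oplus E_1\oplus E_2$, where $E_j=\C^2$. We give these spaces the maximum norm, and write $\xi_j$ for the component of $\xi\in E$ in $E_j$. The action of $\Gamma$ extends linearly to $E$. The map $\tau$ is an isometry which takes $(y_1,y_2)\in E_{j-1}$ to $(\omega y_1,y_2)\in E_j$. The map $U_\lambda$ acts on $E_j$ by the matrix $\iota_j(u(\lambda))\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$, so
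\begin{equation}\label{eq:norm}
\|(U_\lambda\xi)_j\|\le(1+|\lambda|)\,\kappa^{h_j(\lambda)}\|\xi_j\|.
\end{equation}

The letter $C$ will denote positive constants which may change from line to line and may depend on the generating set under consideration. Let $g=(\xi,\gamma)$ be a product $s_1\cdots s_T$ of generators, and put $z_t=\pos(s_1\cdots s_t)$. Multiplying out gives
\begin{equation}\label{eq:expansion}
\xi=\sum_{t=0}^{T-1}U_{z_t}b_t\qquad\text{with }\|b_t\|\le C.
\end{equation}
Together with \eqref{eq:norm} this yields
\begin{equation}\label{eq:size}
\|\xi_j\|\le C(T+1)^2\,\kappa^{\max_th_j(z_t)}.
\end{equation}

\section{Short paths inside balls}\label{sec:upper}

\subsection{The generating set and its word metric}
Let $X$ be the graph on $E\times\Lambda$ with two kinds of edges. We join $(\xi,\lambda)$ to $(\xi,\lambda')$ if $N(\lambda-\lambda')=1$, and to $(\xi',\lambda)$ if $\|U_{-\lambda}(\xi-\xi')\|\le1$.

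Since $K$ is cocompact and $U_\lambda K=K$, there is a map $\pi:E\times\Lambda\to G_0$ of the form $\pi(\xi,\lambda)=(\bar\xi,\lambda)$ with $\|U_{-\lambda}(\bar\xi-\xi)\|\le C$. We choose it to be the identity on $G_0$. If $(\xi,\lambda)$ and $(\xi',\lambda')$ are adjacent in $X$, then
\[ \pi(\xi,\lambda)^{-1}\pi(\xi',\lambda')=\bigl(U_{-\lambda}(\bar\xi'-\bar\xi),\ \lambda'-\lambda\bigr), \]
and by \eqref{eq:norm} the first entry has norm at most some constant $Q$. Put
\[ A_0=\{(b,\lambda)\in G_0:\|b\|\le Q,\ N(\lambda)\le1\}^{\pm1},\qquad A=A_0\cup\langle\tau,\nu\rangle. \]
These sets are finite, and $\pi$ maps paths in $X$ to paths with steps in $A_0$. The proof of Lemma~\ref{lem:metric} shows that $X$ is connected. Hence $A_0$ generates $G_0$ and $A$ generates $G$. In this section word lengths refer to $A$.

For $\xi\in E$ and $z\in\C$ define
\[ a_j(\xi)=\log\max(1,\|\xi_j\|),\qquad F(\xi,z)=\Phi(a(\xi),z). \]

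\begin{defn}
An \emph{itinerary} in $E\times\C$ is a sequence of at most $100$ moves of the following two kinds.
\begin{itemize}
\item A \emph{slide} keeps $\xi$ fixed and moves $z$ along a segment.
\item A \emph{switch} keeps $z$ fixed and replaces one component $\xi_j$ by some $\xi_j'\in E_j$ with $\|\xi_j-\xi_j'\|\le\kappa^{h_j(z)}$.
\end{itemize}
Its length is the total length of its slides.
\end{defn}

\begin{lem}\label{lem:shadow}
Suppose that two points of $E\times\Lambda$ are joined by an itinerary of length $T$ on which $N(z)\le n$, where $n\ge2$. Then they are joined in $X$ by a path of length at most $T+C\log n$. Every vertex of this path is within distance $C\log n$ in $X$ of a vertex $(\xi,\lambda)$ such that $(\xi,z)$ lies on the itinerary for some $z$ with $N(z-\lambda)\le C$.
\end{lem}

\begin{proof}
Round the endpoints of the slides to points of $\Lambda$ at distance at most $1$, leaving points of $\Lambda$ unchanged. Any $\lambda,\lambda'\in\Lambda$ are joined by $N(\lambda-\lambda')$ unit steps in $\Lambda$ which stay within bounded distance of $[\lambda,\lambda']$. This deals with the slides.

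Consider a switch of $\xi_j$ at a point which was rounded to $\lambda$, so that $\|\xi_j-\xi_j'\|\le\kappa^{h_j(\lambda)+1}$. Choose a positive integer $m\le C\log n$ with $(2+n+m)\kappa^{1-2m/3}\le1$. By \eqref{eq:norm}, the vertices $(\xi,\lambda+m\omega^j)$ and $(\xi',\lambda+m\omega^j)$ are adjacent. So $(\xi,\lambda)$ and $(\xi',\lambda)$ are joined by a path of length $2m+1$.
\end{proof}

\begin{lem}\label{lem:metric}
For $p\in E\times\Lambda$ and $g\in G_0$ we have
\[ |\pi(p)|\le F(p)+C\log(F(p)+2),\qquad F(g)\le|g|+C\log(|g|+2). \]
\end{lem}

\begin{proof}
Let $p=(\xi,\lambda)$. Starting from $(0,0)$, slide along a polygonal path realizing $F(p)$. On reaching the half-plane $\{h_j\ge a_j(\xi)\}$, switch the $j$-th component from $0$ to $\xi_j$. This is an itinerary of length $F(p)$ ending at $p$, so the first inequality follows from Lemma~\ref{lem:shadow}.

For the second inequality take a geodesic word for $g=(\xi,\lambda)$. The polygonal path through its positions $z_t$ has length at most $|g|$. By \eqref{eq:size} we have $a_j(\xi)\le\max_th_j(z_t)+C\log(|g|+2)$ for each $j$. It remains to insert three detours.
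\end{proof}

\subsection{Joining nearby points}
To change $\xi_j$ quickly one first moves to a place where $h_j$ is large. This idea is familiar from Gromov's treatment of the isoperimetry of higher rank analogues of Sol \cite{Gro}. Lemma~\ref{lem:raise} lets us do it without increasing $F$.

\begin{prop}\label{prop:link}
Let $D\ge1$, and let $(\xi,z)$ and $(\xi',z')$ be points at which $F\le M$. Suppose that $N(z-z')\le D$, and that $\|\xi_j-\xi_j'\|\le\kappa^{h_j(z)+D}$ for all $j$. Then the two points are joined by an itinerary of length at most $CD$ on which $F\le M+9$.
\end{prop}

\begin{proof}
Choose $D'\in\{D,10^2D,10^4D,10^6D\}$ so that none of the three numbers $a_j(\xi)-h_j(z)$ lies in the open interval $(D',100D')$. Let $J$ be the set of those $j$ for which this number is at least $100D'$. The hypotheses give
\begin{align*}
&|a_j(\xi')-a_j(\xi)|\le1&&\text{for }j\in J,\\
&a_j(\xi)-h_j(z)\le D'\quad\text{and}\quad a_j(\xi')-h_j(z')\le3D'&&\text{for }j\notin J.
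\end{align*}

We describe a \emph{$j$-excursion} from a given point. At the start all three indices are declared live. Whenever the current position $w$ satisfies $h_i(w)\ge a_i$ for a live index $i$, we switch the $i$-th component to $0$ and declare $i$ dead. This is a legal switch, and it does not increase $F$. We stop as soon as $j$ is dead or $h_j$ has increased by $3D'$. Until then we have $F=\Phi_I$ and $w\in P_I$, where $I$ is the set of live indices. We slide in the direction given by Lemma~\ref{lem:raise} for $j\in I$, and choose a new direction each time an index dies. After stopping we slide back along the same route.

The outward route has at most three segments and length at most $9D'$. On the way out $F$ does not exceed its initial value. The same is true on the way back, because $\Phi$ is monotone in $a$. In all the excursions below, each $i\in J$ starts with $a_i-h_i\ge98D'$, so no index in $J$ ever dies.

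If $j\notin J$, then a $j$-excursion from either of our two points sets the $j$-th component to $0$. We carry out these excursions from both points. Next, for each $j\in J$, we make a $j$-excursion from the point with position $z$. At its far end $h_j=h_j(z)+3D'$, so there we may switch $\xi_j$ to $\xi_j'$. Each such switch increases $F$ by at most $3$ at every position.

We have now reached $(\xi^*,z)$ and $(\xi^*,z')$, where $\xi^*=\sum_{j\in J}\xi_j'$, and $F\le M+9$ throughout. We have $F(\xi^*,\cdot)=\Phi_J(a(\xi'),\cdot)$, and $a_j(\xi')-h_j(z)\ge10D$ for $j\in J$. So Lemma~\ref{lem:planar} joins these two points. Altogether we used at most six excursions of at most $10$ moves each, and at most $10$ further slides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $R=\lceil C_1\log r\rceil$, where $C_1$ is chosen below. None of the other constants depends on $C_1$. We may assume that $r$ is so large that $2\le R\le r$.

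Let $x,y\in B(r)$. From each of them go $R$ steps along a geodesic towards the identity, stopping if the identity is reached. Then multiply on the right by an element of $\langle\tau,\nu\rangle$ so as to land in $G_0$. This gives elements $x'=(\xi,\lambda)$ and $y'=(\xi',\lambda')$ with
\[ |x'|,|y'|\le r-R+1,\qquad d(x',y')\le d(x,y)+2R+2. \]
By Lemma~\ref{lem:metric} we have $F\le r-R+C\log r$ at both points.

Apply \eqref{eq:size} to $x'^{-1}y'=(U_{-\lambda}(\xi'-\xi),\lambda'-\lambda)$ and then use \eqref{eq:norm}. This shows that the hypotheses of Proposition~\ref{prop:link} hold with $D=C(d(x',y')+\log r)$. We obtain an itinerary from $x'$ to $y'$ of length at most $CD$, on which
\[ N(z)\le F\le r-R+C\log r. \]
Convert it to a path in $X$ by Lemma~\ref{lem:shadow}, and apply $\pi$. The resulting path in the Cayley graph has length at most $C(d(x,y)+R+\log r)$. Since $F$ is $1$-Lipschitz in $z$, Lemmas~\ref{lem:shadow} and~\ref{lem:metric} show that its vertices have word length at most $r-R+C_2\log r$ for some constant $C_2$. Take $C_1=C_2+1$. Then for large $r$ these word lengths are at most $r-1$, and the whole path from $x$ to $y$ lies in $B(r)$.
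\end{proof}

\section{Pinned tours and the failure of almost convexity}\label{sec:lower}

In this section $S$ is an arbitrary finite symmetric generating set of $G$, and word lengths refer to $S$.

\subsection{A triangular word}
We first find a direction in which the generators travel as fast as possible.

\begin{lem}\label{lem:speed}
There are $\alpha>0$ and $s\in G_0$ with $v=\pos(s)\ne0$ such that $N(v)=h_0(v)-h_2(v)$ and
\[ N(\pos(g))\le\alpha|g|+C\quad(g\in G),\qquad \alpha|s^n|\le nN(v)+C\quad(n\ge0). \]
\end{lem}

\begin{proof}
Let $\alpha$ be the maximum of $N(\pos(w))/\operatorname{length}(w)$ over the non-empty words $w$ of length at most $3$ which act on $\C$ by translations. Among any four consecutive prefixes of a word, two have the same rotational part. So every word of length at least $3$ contains such a subword $w$. Deleting it changes the position by a rotated copy of $\pos(w)$. The first inequality follows by induction, and $\alpha>0$ because $\pos$ is unbounded.

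Let $w$ attain the maximum. Then $w^2\in G_0$, and $\alpha|w^{2n}|\le nN(\pos(w^2))$. The six maps $z\mapsto\pm\omega^mz$ permute the six functions $h_i-h_j$ transitively. So one of the elements $s=\tau^mw^{\pm2}\tau^{-m}$ has all the required properties.
\end{proof}

Write $s=(b,v)$. The eigenvalues $\iota_j(u(v))$ of $U_v$ differ from $1$, so we can put $\beta=(1-U_v)^{-1}b\in E$. In $E\rtimes\Gamma$ we then have $s=\beta U_v\beta^{-1}$. For $b'\in K$ and $q=(b',\tau)$ we have $\beta^{-1}q\beta=(\delta,\tau)$, where $\delta=b'+\tau\beta-\beta$. Fix $b'$ so that the second coordinate of $\delta_0\in\C^2$ is not zero. Define
\begin{gather*}
g_n=s^n\,q\,s^{2n}\,q\,s^{2n}\,q\,s^n,\\
\lambda_0=nv,\qquad\lambda_1=nv+2n\omega v,\qquad\lambda_2=-nv.
\end{gather*}
This word travels once around the equilateral triangle $\lambda_0\lambda_1\lambda_2$, starting from the midpoint of a side. Multiplying out $\beta^{-1}g_n\beta$ shows that it lies in the abelian group $E$. Hence $g_n\in K$, and we get
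\begin{equation}\label{eq:gn}
g_n=U_{\lambda_0}\delta+U_{\lambda_1}\tau\delta+U_{\lambda_2}\tau^2\delta.
\end{equation}

For the rest of this section put $a_j=h_j(\lambda_j)$ and $L=2nN(v)$. Since $N(v)=h_0(v)-h_2(v)$, we have $h_0(v)\ge N(v)/3$ and $h_2(v)\le-N(v)/3$. Using $\lambda_j-\lambda_{j-1}=2n\omega^jv$ we find
\begin{equation}\label{eq:walls}
a_0+a_2=a_1=\tfrac L2,\qquad a_j\ge\tfrac L6,\qquad h_j(\lambda_i)\le a_j-\tfrac L3\quad(i\ne j),
\end{equation}
and
\begin{equation}\label{eq:sides}
N(\lambda_0)=N(\lambda_2)=\tfrac L2,\qquad N(\lambda_1)\ge\tfrac32a_1=\tfrac{3L}4,\qquad N(\lambda_i-\lambda_j)=L\quad(i\neq j).
\end{equation}
In particular $a_0+a_1+a_2=L$. By Lemma~\ref{lem:speed} we have $\alpha|g_n|\le3L+C$.

\subsection{Word length near $g_n$}
The following estimate is where the Jordan block is used. It is essential that the error term is bounded.

\begin{prop}\label{prop:pinned}
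Let $\eps=1/(2\alpha)$. If $n$ is large and $d(g,g_n)\le\eps\log n$, then
\[ \alpha|g|\ge3L-|(h_0-h_2)(\pos(g))|-C. \]
\end{prop}

\begin{proof}
Write $g=(\xi,\gamma)$ and $T=|g|$. Let $z_0=0,z_1,\dots,z_T$ be the positions along a geodesic word for $g$. By Lemma~\ref{lem:speed},
\begin{equation}\label{eq:budget}
\alpha T\le3L+\tfrac12\log n+C,\qquad N(z_T)\le\tfrac12\log n+C,
\end{equation}
and $N(z_{t'}-z_t)\le\alpha(t'-t)+C$ for $t\le t'$. We call a time $t$ a \emph{$j$-visit} if $h_j(z_t)\ge a_j-3\log n$.

\smallskip
\emph{Step 1: The algebraic constraint.} By \eqref{eq:size} applied to $g_n^{-1}g$ we have $\|\xi-g_n\|\le n^C$. Hence \eqref{eq:norm}, \eqref{eq:gn} and \eqref{eq:walls} give
\[ (U_{-\lambda_j}\xi)_j=(\tau^j\delta)_j+o(1). \]
So this vector is bounded, and its second coordinate is bounded away from zero. From the matrix of $U_{\lambda_j-z}$ on $E_j$ it follows that, for every $z\in\Lambda$,
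\[ \|(U_{-z}\xi)_j\|\ge C^{-1}(1+|z-\lambda_j|)\,\kappa^{a_j-h_j(z)}. \]
Let $t_j^*$ be a time at which $h_j(z_t)$ is maximal, and put $z_j^*=z_{t_j^*}$. Taking $z=z_j^*$ and comparing with \eqref{eq:expansion} and \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:pin}
1+|z_j^*-\lambda_j|\le C\sum_t(1+|z_t-z_j^*|)\,\kappa^{h_j(z_t)-a_j}.
\end{equation}
The times which are not $j$-visits contribute $O(1/n)$ to this sum. So $j$-visits exist, $t_j^*$ is one of them, and we may restrict the sum in \eqref{eq:pin} to $j$-visits.

\smallskip
\emph{Step 2: Lags.} Choose any one visit $t_j$ for each index $j$. Order them as $t_i\le t_j\le t_k$, breaking ties arbitrarily. They cut $[0,T]$ into four \emph{legs}, to which we attach the linear forms
\[ h_i-h_k,\qquad h_j-h_i,\qquad h_k-h_j,\qquad h_i-h_k \]
in this order. If $[t,t']$ lies in a leg with form $f$, its \emph{lag} is $\alpha(t'-t)-f(z_{t'}-z_t)$. Lags are additive within a leg and are at least $-C$. So every lag is at most $\Delta+C$, where $\Delta\ge-C$ is the sum of the lags of the four legs. With $e_j=h_j(z_{t_j})-a_j$, the identity \eqref{eq:bounce} gives
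\begin{equation}\label{eq:length}
\alpha T=3L+3(e_0+e_1+e_2)+(h_i-h_k)(z_T)+\Delta.
\end{equation}
By \eqref{eq:budget},
\begin{equation}\label{eq:slack}
\Delta+3(e_0+e_1+e_2)\le\log n+C.
\end{equation}
Since each $e_j\ge-3\log n$, all lags and all the $e_j$ are $O(\log n)$, whichever visits were chosen.

We also have $3h_j=2(h_j-h_i)+(h_i-h_k)$ and $-3h_i=2(h_j-h_i)+(h_k-h_j)$ for any arrangement of the indices. Therefore, if $[t,t']$ lies in any leg whose form is written as $h_j-h_i$, then
\begin{equation}\label{eq:drift}
\min\{3h_j(z_{t'}-z_t),\ -3h_i(z_{t'}-z_t)\}\ge\alpha(t'-t)-2\Delta-C.
\end{equation}

\smallskip
\emph{Step 3: There are $O(\log n)$ $j$-visits, and their positions are within $O(\log n)$ of each other.} Fix visits $t_i,t_k$ for the two other indices, and let $t<t'$ be $j$-visits. By Step~2 we have $h_j(z_{t'}-z_t)=O(\log n)$. There are three cases.

Suppose that neither $t_i$ nor $t_k$ lies in $(t,t')$. Choose $t_j=t$, breaking ties so that $[t,t']$ lies in the leg following $t_j$. Then \eqref{eq:drift} gives $t'-t=O(\log n)$. Since $t_i$ and $t_k$ cut $[0,T]$ into three intervals, this also bounds the number of $j$-visits.

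Suppose that exactly one of them, say $t_i$, lies in $(t,t')$. If we choose $t_j=t$, then $[t,t_i]$ and $[t_i,t']$ lie in legs with forms $h_i-h_j$ and $h_k-h_i$. If we choose $t_j=t'$, then they lie in legs with forms $h_i-h_k$ and $h_j-h_i$. All four lags are $O(\log n)$. Subtracting them shows that $h_k-h_j$ changes by $O(\log n)$ over each of the two intervals. Hence $z_{t'}-z_t=O(\log n)$.

Suppose that both lie in $(t,t')$, say with $t_i\le t_k$. Choose $t_j=t$. Then $[t',T]$ lies in a leg with form $h_j-h_k$, and \eqref{eq:drift} gives $h_j(z_T)\ge a_j-O(\log n)$. For large $n$ this contradicts \eqref{eq:walls} and \eqref{eq:budget}.

\smallskip
\emph{Step 4: The path follows the triangle.} From now on we choose $t_j=t_j^*$ for all $j$. By \eqref{eq:pin} and Step~3,
\[ 1+|z_j^*-\lambda_j|\le C\kappa^{e_j}(\log n)^2. \]
Thus $e_j\ge-2\log\log n-C$ for every $j$. Now \eqref{eq:slack} gives $e_j\le\frac13\log n+4\log\log n+C$. Substituting this back and using Step~3, we see that the position of every $j$-visit is within $\sqrt n$ of $\lambda_j$.

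If $t_1$ were the first or the last of the three times, then \eqref{eq:sides} would give $\alpha T\ge\frac{13}4L-o(n)$, contrary to \eqref{eq:budget}. So the order is $0,1,2$ or $2,1,0$, and the form in \eqref{eq:length} is $\pm(h_0-h_2)$. Similarly, if some $t_i$ with $i\neq j$ lay strictly between $t_j$ and another $j$-visit, then \eqref{eq:sides} would give $\alpha T\ge4L-o(n)$. So every $j$-visit lies in one of the two legs adjacent to $t_j$.

\smallskip
\emph{Step 5: Removing the logarithms.} By \eqref{eq:drift} and the maximality of $h_j(z_j^*)$, every $j$-visit $t$ satisfies
\[ h_j(z_t)-a_j\le e_j+\min\bigl\{0,\ \tfrac13(2\Delta+C-\alpha|t-t_j|)\bigr\}. \]
Also $|z_t-z_j^*|\le C|t-t_j|$. So \eqref{eq:pin} yields $1\le C\kappa^{e_j}(|\Delta|+1)^2$. Inserting this in \eqref{eq:length} gives
\[ \alpha T\ge3L-|(h_0-h_2)(z_T)|+\Delta-18\log(|\Delta|+1)-C. \]
Since $\Delta\ge-C$, the quantity $\Delta-18\log(|\Delta|+1)$ is bounded below.
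\end{proof}

\begin{cor}\label{cor:barrier}
There are $x,y\in G_0$ with the following property. For large $n$, put $r_n=\max(|g_nx|,|g_ny|)$. Then every path from $g_nx$ to $g_ny$ whose vertices lie in $B(r_n)$ has a vertex at distance more than $\eps\log n$ from $g_n$.
\end{cor}

\begin{proof}
Let $x=s^{-m}$ and $y=\nu s^m\nu$, where $m$ is chosen below. Since $g_n\in K$, we have $\nu g_n^{-1}\nu=g_n$, and so $g_ny=\nu g_n^{-1}s^m\nu$. In both $g_ns^{-m}$ and $g_n^{-1}s^m$ the last power of $s$ partly cancels. For $n\ge m$, Lemma~\ref{lem:speed} therefore gives
\[ \alpha r_n\le3L-mN(v)+C, \]
with $C$ independent of $m$.

The function $(h_0-h_2)\circ\pos$ is negative at $g_nx$, is positive at $g_ny$, and changes by a bounded amount along an edge. So every path from $g_nx$ to $g_ny$ has a vertex $g$ at which its absolute value is at most $C$. If $d(g,g_n)\le\eps\log n$, then Proposition~\ref{prop:pinned} gives $\alpha|g|\ge3L-C$, again with $C$ independent of $m$. For a large enough fixed $m$ this means that $|g|>r_n$.
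\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We push a path into the ball one level at a time, as in \cite{Can}. Let $D=|x|+|y|$ and
\[ M=\max\{\varphi_S(r):r_n\le r\le r_n+D\}. \]
There is a path of length $D$ from $g_nx$ to $g_ny$ through $g_n$, and its vertices lie in $B(r_n+D)$.

Suppose that we have a path from $g_nx$ to $g_ny$ with vertices in $B(r+1)$, where $r_n\le r<r_n+D$. First replace each edge with both ends of word length $r+1$ by a path of length at most $M$ inside $B(r+1)$. The new path has no such edges, because their midpoints lie outside $B(r+1)$. So each of its vertices of word length $r+1$ lies between two vertices of word length $r$. Join these two by a path of length at most $M$ inside $B(r)$. The result has its vertices in $B(r)$, and it lies within distance $2M$ of the path we started with.

After $D$ such steps we have a path with vertices in $B(r_n)$, all within distance $D+2DM$ of $g_n$. By Corollary~\ref{cor:barrier} we get $D+2DM>\eps\log n$. Thus for every large $n$ there is $r\le r_n+D\le Cn$ with $\varphi_S(r)\ge C^{-1}\log n$. These radii tend to infinity because $\varphi_S(r)\le2r$.
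\end{proof}

\section{The torsion-free subgroup and other rates}\label{sec:further}

The finite subgroup $\langle\tau,\nu\rangle$ was needed only to deal with all generating sets at once.

\begin{cor}\label{cor:torsionfree}
For the torsion-free group $G_0\cong\Z^{12}\rtimes\Z^2$, the function $\varphi_{A_0}$ is $O(\log r)$ and is not $o(\log r)$. In particular $(G_0,A_0)$ satisfies Po\'enaru's condition and is not almost convex.
\end{cor}

\begin{proof}
The set $A_0$ is invariant under conjugation by $\tau$ and $\nu$. In any word over $A$ we can therefore move the letters from $\langle\tau,\nu\rangle$ to the right. So the word lengths for $A$ and $A_0$ agree on $G_0$. For $x,y\in G_0$, the proof of Theorem~\ref{thm:main}(1) can then be carried out with geodesics over $A_0$, and it produces a path with steps in $A_0$. For the lower bound, apply Corollary~\ref{cor:barrier} with $S=A$ and push paths down in the Cayley graph of $(G_0,A_0)$.
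\end{proof}

Our method produces logarithms because it plays the polynomial growth of a Jordan block against the exponential growth of its eigenvalue. It says nothing about faster sublinear rates.

\begin{quest}
Is there a pair $(G,S)$ and an exponent $0<c<1$ such that $\limsup_{r\to\infty}\varphi_S(r)/r^c$ is positive and finite?
\end{quest}

Theorem~\ref{thm:main} and \cite{EH} show that the first two implications in the introduction are strict. This leaves the third.

\begin{quest}
Does MAC imply M$'$AC?
\end{quest}

\end{document}
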